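# The Esmkhani–Tousi theorems from one commutative square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esmkhani and Tousi characterized Gorenstein flat, projective and injective modules over a Noetherian local ring, and the finiteness of the associated dimensions, by the Auslander categories of the completion. Their proof and its later refinements first use the Christensen–Frankild–Holm theorem over the completion and then descend. We give a short direct proof, in which a commutative square and its dual take the place of that theorem. No result of Gorenstein homological algebra is assumed.

## 1. Introduction

Throughout, $R$ is a commutative Noetherian ring and $M$ is an arbitrary $R$-module. Unadorned $\otimes$, Hom, Tor and Ext are taken over $R$. Complexes are indexed cohomologically. We write $\operatorname{Tor}_{>n}(\mathrm{Inj},M)=0$ if $\operatorname{Tor}_i(E,M)=0$ for all $i>n$ and all injective $E$, and we use Proj and Flat in the same way. A module $M$ is *cotorsion* if $\operatorname{Ext}^1(\mathrm{Flat},M)=0$. Since syzygies of flat modules are flat, this is equivalent to $\operatorname{Ext}^{>0}(\mathrm{Flat},M)=0$.

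Suppose $M\cong\ker(T^0\to T^1)$ for an exact complex $T$. Then $M$ is called

- *Gorenstein flat* if the $T^i$ are flat and $E\otimes T$ is exact for all injective $E$;
- *Gorenstein projective* if the $T^i$ are projective and $\operatorname{Hom}(T,Q)$ is exact for all projective $Q$;
- *Gorenstein injective* if the $T^i$ are injective and $\operatorname{Hom}(E,T)$ is exact for all injective $E$.

The dimensions $\operatorname{Gfd}$, $\operatorname{Gpd}$ and $\operatorname{Gid}$ are the least lengths of resolutions (for $\operatorname{Gid}$, coresolutions) by such modules.

Let $S$ be a complete local ring with dualizing complex $D$. Following [AF], a complex $X$ with bounded cohomology belongs to

- $A(S)$ if $D\otimes^{\mathbf L}_SX$ has bounded cohomology and the unit $X\to\mathbf R\!\operatorname{Hom}_S(D,D\otimes_S^{\mathbf L}X)$ is an isomorphism;
- $B(S)$ if $\mathbf R\!\operatorname{Hom}_S(D,X)$ has bounded cohomology and the counit $\mathbf R\!\operatorname{Hom}_S(D,X)\otimes_S^{\mathbf L}D\to X$ is an isomorphism.

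Put
$$\mathcal A(R)=\{M:\ \widehat{R_{\mathfrak m}}\otimes M\in A(\widehat{R_{\mathfrak m}})\text{ for every maximal ideal }\mathfrak m\},$$
and, when $R$ is local,
$$\mathcal B(R)=\{M:\ \mathbf R\!\operatorname{Hom}(\widehat R,M)\in B(\widehat R)\}.$$

**Theorem A.**

(i) $M$ is Gorenstein flat if and only if $M\in\mathcal A(R)$ and $\operatorname{Tor}_{>0}(\mathrm{Inj},M)=0$.

(ii) Let $\dim R<\infty$. Then $M$ is Gorenstein projective if and only if $M\in\mathcal A(R)$ and $\operatorname{Ext}^{>0}(M,\mathrm{Proj})=0$.

(iii) Let $R$ be local. Then $M$ is Gorenstein injective if and only if $M\in\mathcal B(R)$, $M$ is cotorsion, and $\operatorname{Ext}^{>0}(\mathrm{Inj},M)=0$.

**Theorem B.** If $d=\dim R<\infty$, the following conditions are equivalent:
$$\operatorname{Gpd}M\le d;\qquad \operatorname{Gpd}M<\infty;\qquad \operatorname{Gfd}M\le d;\qquad \operatorname{Gfd}M<\infty;\qquad M\in\mathcal A(R).$$

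**Theorem C.** If $R$ is local of dimension $d$, the following conditions are equivalent:
$$\operatorname{Gid}M\le d;\qquad\operatorname{Gid}M<\infty;\qquad M\in\mathcal B(R).$$

These statements contain all three main theorems of Esmkhani and Tousi [ET, Theorems 1.1–1.3]. For local $R$, the class $\mathcal A(R)$ is their $A'(R)$. Their $B'(R)$ is defined with $\operatorname{Hom}(\widehat R,M)$ in place of $\mathbf R\!\operatorname{Hom}(\widehat R,M)$. Their theorems use it only when $\operatorname{Ext}^{>0}(\widehat R,M)=0$, and then the two conditions agree.

### Previous proofs

Enochs, Jenda and Xu [EJX] treated Cohen–Macaulay local rings with a dualizing module. Christensen, Frankild and Holm [CFH, Theorems 4.1 and 4.4] treated rings with a dualizing complex. Every proof I know for general local rings has two stages: apply [CFH] over $\widehat R$, then descend to $R$. In [ET], the second stage uses flat covers, the approximation lemmas of [CFH], and about a dozen results of Holm [H].

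Christensen and Sather-Wagstaff [CS] extended the descent arguments to faithfully flat maps and obtained the derived form of Theorem C. Christensen, Köksal and Liang [CKL] proved descent under much weaker hypotheses on the rings. Both still need [CFH] to reach the Auslander categories.

The comparison between Gorenstein flat and Gorenstein projective modules has been developed further in [MS], [SS], [DE] and, most recently, [HLZ].

### What is new

The contribution is the proof. If $P\to D$ is a resolution by finitely generated free modules, then $J=\operatorname{Hom}_S(P,D)$ is an injective resolution of $S$, *also over $R$*. Under the Tor hypothesis of Theorem A(i), the unit defining $A(S)$ is simply the map $S\otimes M\to J\otimes M$.

Now form a complex $0\to M\to F^0\to F^1\to\cdots$ of flat preenvelopes over $R$, without asking whether it is exact. One square shows that the unit is invertible exactly when this complex becomes exact over $S$. The dual square handles injectives. Thus there is no Gorenstein theorem to prove over $\widehat R$, and the only property that has to descend is exactness of a complex. The complete local case of [CFH], for modules, becomes a consequence of the proof instead of an input.

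Several ingredients are borrowed. The resolution $J$ occurs in work of Iyengar and Krause [IK], and the square is an instance of the balance argument of Enochs and Jenda [EJ, Chapter 8]. The lifting step in A(ii), the use of $\widehat R/R$, and the idea of Lemma 4 appear in [ET]. The splitting in Lemma 3 is [CS, Lemma 1.2]. Lemma 5 is the approximation argument of Auslander and Buchweitz [AB]. All these steps are proved below.

## 2. Classical facts

Besides the existence of $D$, which the statements presuppose, we quote two theorems. Both are also used in [ET].

**(F1)** If $d=\dim R<\infty$, every module of finite flat dimension has projective dimension at most $d$ ([J, Proposition 6] and [RG, II.3.2.6]).

**(F2)** Every module $M$ has a *flat preenvelope*: a map to a flat module through which all maps from $M$ to flat modules factor. It also has an *injective precover*: a map from an injective module through which all maps from injective modules to $M$ factor [E]. These maps need not be injective or surjective.

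We also use the following textbook facts.

**(F3)** The functor $N^+=\operatorname{Hom}_{\mathbb Z}(N,\mathbb Q/\mathbb Z)$ preserves and reflects exactness, and
$$\operatorname{Ext}^i(M,N^+)\cong\operatorname{Tor}_i(N,M)^+,\qquad \operatorname{fd}N^+=\operatorname{id}N,\qquad\operatorname{id}N^+=\operatorname{fd}N.$$
The embedding $N\to N^{++}$ is pure, and so is $R\to\widehat R$ for local $R$. The quotient of a flat module by a pure submodule is flat. If $E,E'$ are injective, then $\operatorname{Hom}(E,E')$ is flat. An injective module over a flat $R$-algebra is injective over $R$.

**(F4)** A double complex with finitely many nonzero terms on each diagonal, and with exact rows or exact columns, has an exact total complex.

**(F5)** A bounded above exact complex $X$ stays exact under $-\otimes M$ if $\operatorname{Tor}_{>0}(X^i,M)=0$ for all $i$. It stays exact under $\operatorname{Hom}(-,M)$ if $\operatorname{Ext}^{>0}(X^i,M)=0$ for all $i$.

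Finally, $A(S)$ and $B(S)$ are triangulated, by the five lemma. Hence $\mathcal A(R)$ and $\mathcal B(R)$ have the *two-of-three property*: if two terms of a short exact sequence belong to the class, so does the third.

## 3. The unit and the counit

Fix a maximal ideal $\mathfrak m$ and put $S=\widehat{R_{\mathfrak m}}$. Take $D$ to be a bounded complex of injective $S$-modules. Choose a quasi-isomorphism $\pi:P\to D$, where $P$ is a bounded above complex of finitely generated free $S$-modules. Put
$$J=\operatorname{Hom}_S(P,D),\qquad \iota:S\to J,\quad s\mapsto s\pi .$$
The map $\iota$ is the homothety map, so it is a quasi-isomorphism by the definition of a dualizing complex. The complex $J$ is bounded below. The terms of $D$ and $J$ are injective over $S$, hence over $R$.

Since $D$ is bounded and each $P^i$ is finitely generated and free, there are isomorphisms of complexes
$$J\otimes M\cong\operatorname{Hom}_S(P,D\otimes M),\qquad f\otimes m\mapsto\big(p\mapsto f(p)\otimes m\big),\tag{1}$$
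$$\operatorname{Hom}(D,M)\otimes_SP\cong\operatorname{Hom}(J,M),\qquad g\otimes p\mapsto\big(f\mapsto(-1)^{|p||f|}g(f(p))\big).\tag{2}$$

**Lemma 1.** (a) Suppose $\operatorname{Tor}_{>0}(\mathrm{Inj},M)=0$. Then $S\otimes M\in A(S)$ if and only if $\iota\otimes M$ is a quasi-isomorphism.

(b) Suppose $M$ is cotorsion and $\operatorname{Ext}^{>0}(\mathrm{Inj},M)=0$. Then $\operatorname{Hom}(S,M)\in B(S)$ if and only if $\operatorname{Hom}(\iota,M)$ is a quasi-isomorphism.

*Proof.* Over $R$, the terms of $P$ are flat and those of $D$ are injective. So in both cases (F5) applies to the cone of $\pi$.

(a) We get $D\otimes_S^{\mathbf L}(S\otimes M)=P\otimes M\simeq D\otimes M$, which is bounded. The unit is therefore represented by
$$S\otimes M\to\operatorname{Hom}_S(P,D\otimes M),\qquad s\otimes m\mapsto\big(p\mapsto s\pi(p)\otimes m\big).$$
Under (1), this is $\iota\otimes M$.

(b) We get $\mathbf R\!\operatorname{Hom}_S(D,\operatorname{Hom}(S,M))=\operatorname{Hom}(P,M)\simeq\operatorname{Hom}(D,M)$, which is bounded. The counit is therefore represented by
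$$\operatorname{Hom}(D,M)\otimes_SP\to\operatorname{Hom}(S,M),\qquad g\otimes p\mapsto\big(s\mapsto g(s\pi(p))\big).$$
Under (2), this is $\operatorname{Hom}(\iota,M)$. ∎

## 4. Proof of Theorem A

### (i) Gorenstein flat modules

Both conditions imply $\operatorname{Tor}_{>0}(\mathrm{Inj},M)=0$, so assume this. Call a chain map
$$\alpha:M\to F=(F^0\to F^1\to\cdots)$$
*admissible* if the $F^i$ are flat and $E\otimes\alpha$ is a quasi-isomorphism for every injective $E$. Then $M$ is Gorenstein flat if and only if some admissible $\alpha$ is a quasi-isomorphism. Indeed, in one direction take $F=T^{\ge0}$, and in the other splice $F$ with a flat resolution of $M$.

Admissible maps always exist. Take a flat preenvelope $M\to F^0$, then a flat preenvelope of its cokernel, and so on. By construction, $\operatorname{Hom}(\alpha,Q)$ is a quasi-isomorphism for every flat $Q$. Taking $Q=E^+$ shows that $E\otimes\alpha$ is one too.

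For any admissible $\alpha$ and any maximal ideal $\mathfrak m$, consider the commutative square
$$\begin{array}{ccc}
S\otimes M&\xrightarrow{\ \iota\otimes M\ }&J\otimes M\\[2pt]
{\scriptstyle S\otimes\alpha}\big\downarrow&&\big\downarrow{\scriptstyle J\otimes\alpha}\\[2pt]
S\otimes F&\xrightarrow{\ \iota\otimes F\ }&J\otimes F .
\end{array}$$
Since $J$ and $F$ are bounded below, (F4) applies to the mapping cones. The right arrow is a quasi-isomorphism because the $J^i$ are injective. The bottom arrow is one because the $F^i$ are flat. Hence, by Lemma 1(a),
$$S\otimes M\in A(S)\iff S\otimes\alpha\text{ is a quasi-isomorphism}.$$
Since $S$ is faithfully flat over $R_{\mathfrak m}$, this holds for every $\mathfrak m$ if and only if $\alpha$ is a quasi-isomorphism. ∎

In particular, flat modules belong to $\mathcal A(R)$.

### (ii) Gorenstein projective modules

Let $M$ be Gorenstein projective, with $T$ as in the definition. Clearly $\operatorname{Ext}^{>0}(M,\mathrm{Proj})=0$. By induction on $\operatorname{pd}N$, the complex $\operatorname{Hom}(T,N)$ is exact whenever $\operatorname{pd}N<\infty$. By (F1) this applies to $N=E^+$ for injective $E$, so $E\otimes T$ is exact. Thus
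$$\text{Gorenstein projective modules are Gorenstein flat,}\tag{3}$$
and $M\in\mathcal A(R)$ by (i).

Conversely, let $M\in\mathcal A(R)$ satisfy $\operatorname{Ext}^{>0}(M,\mathrm{Proj})=0$. By (F1) and dimension shifting, $\operatorname{Ext}^{>0}(M,\mathrm{Flat})=0$. Hence $\operatorname{Tor}_{>0}(\mathrm{Inj},M)=0$ by (F3). By (i), $M$ embeds in a flat module, so any flat preenvelope $M\to F$ is injective.

Choose a surjection $Q\to F$ with $Q$ projective. Its kernel is flat, so the preenvelope lifts to $Q$. This gives an exact sequence
$$0\to M\to Q\to M'\to0$$
whose first map is again a flat preenvelope. The long exact sequence yields $\operatorname{Ext}^{>0}(M',\mathrm{Proj})=0$, and $M'\in\mathcal A(R)$ by two-of-three.

Iterate, and splice the result with a projective resolution of $M$. We obtain an exact complex of projectives in which every cycle module $Z$ satisfies $\operatorname{Ext}^1(Z,\mathrm{Proj})=0$. So $M$ is Gorenstein projective. ∎

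### (iii) Gorenstein injective modules

Here $R$ is local of dimension $d$ and $S=\widehat R$. The next lemma plays the part that faithful flatness played in (i).

**Lemma 2.** Let $Y$ be a complex of cotorsion modules.

(a) If $Y$ is exact, then its cycle modules $Z^n$ are cotorsion and $\operatorname{Hom}(F,Y)$ is exact for every flat $F$.

(b) If $Y$ is bounded above and $\operatorname{Hom}(S,Y)$ is exact, then $Y$ is exact.

*Proof.* (a) Dimension shifting and (F1) give $\operatorname{Ext}^1(F,Z^n)\cong\operatorname{Ext}^{d+1}(F,Z^{n-d})=0$. Both claims follow.

(b) For flat $F$ we have $\operatorname{Ext}^1(F,\operatorname{Hom}(S,Y^n))\cong\operatorname{Ext}^1(F\otimes S,Y^n)=0$. So (a) applies to $\operatorname{Hom}(S,Y)$ and shows that $\operatorname{Hom}(F\otimes S,Y)$ is exact. Since $C=S/R$ is flat, there is an exact sequence of complexes
$$0\to\operatorname{Hom}(F\otimes C,Y)\to\operatorname{Hom}(F\otimes S,Y)\to\operatorname{Hom}(F,Y)\to0 .$$
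Thus $H^n\operatorname{Hom}(F,Y)\cong H^{n+1}\operatorname{Hom}(F\otimes C,Y)$. Starting from $F=R$, we get $H^n(Y)\cong H^{n+k}\operatorname{Hom}(C^{\otimes k},Y)$. This vanishes for large $k$ because $Y$ is bounded above. ∎

By Lemma 2(a), both conditions in (iii) imply that $M$ is cotorsion and $\operatorname{Ext}^{>0}(\mathrm{Inj},M)=0$, so assume this. Call a chain map
$$\beta:I=(\cdots\to I^{-1}\to I^0)\to M$$
*admissible* if the $I^i$ are injective and $\operatorname{Hom}(E,\beta)$ is a quasi-isomorphism for every injective $E$. Successive injective precovers, first of $M$ and then of the kernels, produce such a map. By truncating or splicing as before, $M$ is Gorenstein injective if and only if some admissible $\beta$ is a quasi-isomorphism.

For any admissible $\beta$, consider the dual square
$$\begin{array}{ccc}
\operatorname{Hom}(J,I)&\xrightarrow{\ \operatorname{Hom}(\iota,I)\ }&\operatorname{Hom}(S,I)\\[2pt]
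{\scriptstyle \operatorname{Hom}(J,\beta)}\big\downarrow&&\big\downarrow{\scriptstyle\operatorname{Hom}(S,\beta)}\\[2pt]
\operatorname{Hom}(J,M)&\xrightarrow{\ \operatorname{Hom}(\iota,M)\ }&\operatorname{Hom}(S,M).
\end{array}$$
Since $J$ is bounded below and $I$ is bounded above, (F4) applies. The left arrow is a quasi-isomorphism because the $J^i$ are injective, and the top arrow is one because the $I^i$ are injective.

By Lemma 1(b), $M\in\mathcal B(R)$ if and only if $\operatorname{Hom}(S,\beta)$ is a quasi-isomorphism. By Lemma 2, applied to the cone of $\beta$, this holds if and only if $\beta$ is a quasi-isomorphism. ∎

## 5. Proofs of Theorems B and C

Let $d=\dim R<\infty$. We apply Theorem A to a syzygy or cosyzygy of $M$. Three short lemmas supply the required vanishing.

**Lemma 3.** Let $R$ be local. If $M\in\mathcal A(R)$, then $\operatorname{Tor}_{>n}(\mathrm{Inj},M)=0$ for some $n$. If $M\in\mathcal B(R)$, then $\operatorname{Ext}^{>n}(\mathrm{Inj},M)=0$ for some $n$.

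*Proof.* Let $S=\widehat R$, let $E$ be injective, and put $E'=\operatorname{Hom}(S,E)$. The surjection $E'\to E$ has the injective kernel $\operatorname{Hom}(S/R,E)$, so $E$ is a direct summand of $E'$.

The complex $U=\operatorname{Hom}(D,E)\cong\operatorname{Hom}_S(D,E')$ lies in a finite range of degrees independent of $E$. Since $E'$ is injective over $S$, the terms of $U$ are flat over $S$. By (F1) they have projective dimension at most $d$ over $S$. By (2), $U\otimes_S^{\mathbf L}D\simeq\operatorname{Hom}(J,E)\simeq E'$. Therefore
$$E'\otimes^{\mathbf L}M\simeq U\otimes_S^{\mathbf L}(D\otimes^{\mathbf L}M),\qquad
\mathbf R\!\operatorname{Hom}(E',M)\simeq\mathbf R\!\operatorname{Hom}_S\big(U,\mathbf R\!\operatorname{Hom}(D,M)\big).$$
If $M\in\mathcal A(R)$, then $D\otimes^{\mathbf L}M$ has bounded cohomology. If $M\in\mathcal B(R)$, then so does $\mathbf R\!\operatorname{Hom}(D,M)$. In each case the corresponding formula gives a bound independent of $E$. ∎

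**Lemma 4.** If $n\geq 0$ and $\operatorname{Tor}_{>n}(\mathrm{Inj},M)=0$, then $\operatorname{Ext}^{>n+d}(M,\mathrm{Flat})=0$.

*Proof.* Starting from a flat module $F_0$, form the exact sequences
$$0\to F_j\to F_j^{++}\to F_{j+1}\to0\qquad(j\ge0).$$
By (F3), all their terms are flat, and
$$\operatorname{Ext}^{>0}(\mathrm{Flat},F_j^{++})=0,\qquad \operatorname{Ext}^{>n}(M,F_j^{++})=0.$$
The first vanishing and (F1) give $\operatorname{Ext}^1(F_{d+1},F_d)\cong\operatorname{Ext}^{d+1}(F_{d+1},F_0)=0$. So $F_d$ is a direct summand of $F_d^{++}$. The second vanishing now gives $\operatorname{Ext}^{i+d}(M,F_0)\cong\operatorname{Ext}^i(M,F_d)=0$ for $i>n$. ∎

**Lemma 5.** (a) If some syzygy of $M$ in a projective resolution is Gorenstein projective, then $\operatorname{Ext}^{>d}(M,\mathrm{Proj})=0$.

(b) If some cosyzygy of $M$ in an injective resolution is Gorenstein injective, then $\operatorname{Ext}^{>d}(\mathrm{Inj},M)=0$.

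*Proof.* (a) Call a module $K$ *good* if there is an exact sequence $0\to K\to H\to G\to0$ with $\operatorname{pd}H<\infty$ and $G$ Gorenstein projective. In that case $\operatorname{pd}H\le d$ by (F1), so $\operatorname{Ext}^{>d}(K,\mathrm{Proj})=0$. Gorenstein projective modules are good by definition. It therefore suffices to show that if $0\to K\to Q\to N\to0$ is exact, with $Q$ projective and $K$ good, then $N$ is good.

The pushout $W$ of $Q\leftarrow K\to H$ contains $H$ and $Q$, with $W/H\cong N$ and $W/Q\cong G$. Since $\operatorname{Ext}^1(G,Q)=0$, we have $W\cong Q\oplus G$. Choose an exact sequence $0\to G\to Q'\to G'\to0$ with $Q'$ projective and $G'$ Gorenstein projective. The inclusions $H\subseteq W\subseteq Q\oplus Q'$ give an exact sequence
$$0\to N\to(Q\oplus Q')/H\to G'\to0,$$
so $N$ is good.

(b) Reversing all arrows gives an exact sequence $0\to G\to H\to M\to0$ with $G$ Gorenstein injective and $\operatorname{id}H<\infty$. By (F3) and (F1), $\operatorname{id}H=\operatorname{fd}H^+\le d$, and the claim follows. ∎

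**Proof of Theorem B.** By (3), each of the first four conditions implies $\operatorname{Gfd}M<\infty$. This implies $M\in\mathcal A(R)$, by Theorem A(i) and two-of-three.

Now let $M\in\mathcal A(R)$. All its syzygies $\Omega^iM$ lie in $\mathcal A(R)$. By (3), it remains to show that $\Omega^dM$ is Gorenstein projective.

Suppose first that $\operatorname{Tor}_{>n}(\mathrm{Inj},M)=0$ for some $n\ge0$. By Lemma 4 and Theorem A(ii), $\Omega^{n+d}M$ is Gorenstein projective. By Lemma 5(a) and Theorem A(ii) again, so is $\Omega^dM$. In particular $\operatorname{Tor}_{>d}(\mathrm{Inj},M)=0$, by (3).

If $R$ is local, such an $n$ exists by Lemma 3, and we are done. In general, $M_{\mathfrak m}\in\mathcal A(R_{\mathfrak m})$ for every maximal ideal $\mathfrak m$, and injective modules localize to injective modules. The local case thus gives
$$\operatorname{Tor}_i(E,M)_{\mathfrak m}\cong\operatorname{Tor}_i^{R_{\mathfrak m}}(E_{\mathfrak m},M_{\mathfrak m})=0$$
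for $i>d$ and $E$ injective. So we may take $n=d$. ∎

**Proof of Theorem C.** If $\operatorname{Gid}M<\infty$, then $M\in\mathcal B(R)$ by Theorem A(iii) and two-of-three.

Conversely, let $M\in\mathcal B(R)$. By Lemma 3, $\operatorname{Ext}^{>n}(\mathrm{Inj},M)=0$ for some $n\ge d$. For any such $n$, the $n$-th cosyzygy $N$ of $M$ lies in $\mathcal B(R)$ by two-of-three, is cotorsion by (F1), and satisfies $\operatorname{Ext}^{>0}(\mathrm{Inj},N)=0$. So $N$ is Gorenstein injective by Theorem A(iii). Lemma 5(b) now shows that we may take $n=d$. Hence $\operatorname{Gid}M\le d$. ∎

**Remark.** The first square works equally well for an injective resolution $R\to J$ of the ring itself. It then shows, over any commutative Noetherian ring, that $M$ is Gorenstein flat if and only if $\operatorname{Tor}_{>0}(\mathrm{Inj},M)=0$ and $M\to J\otimes M$ is a quasi-isomorphism. For finitely generated $M$ we have $J\otimes M\cong\operatorname{Hom}(\operatorname{Hom}(M,R),J)$, and this criterion becomes Auslander's definition of G-dimension zero.

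## References

[AB] M. Auslander and R.-O. Buchweitz, *The homological theory of maximal Cohen–Macaulay approximations*, Mém. Soc. Math. France 38 (1989), 5–37.

[AF] L. L. Avramov and H.-B. Foxby, *Ring homomorphisms and finite Gorenstein dimension*, Proc. London Math. Soc. 75 (1997), 241–270.

[CFH] L. W. Christensen, A. Frankild and H. Holm, *On Gorenstein projective, injective and flat dimensions — a functorial description with applications*, J. Algebra 302 (2006), 231–279.

[CKL] L. W. Christensen, F. Köksal and L. Liang, *Gorenstein dimensions of unbounded complexes and change of base (with an appendix by Driss Bennis)*, Sci. China Math. 60 (2017); arXiv:1512.01120.

[CS] L. W. Christensen and S. Sather-Wagstaff, *Transfer of Gorenstein dimensions along ring homomorphisms*, J. Pure Appl. Algebra 214 (2010); arXiv:0807.0706.

[DE] G. Dalezios and I. Emmanouil, *Homological dimension based on a class of Gorenstein flat modules*, arXiv:2208.05692.

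[E] E. E. Enochs, *Injective and flat covers, envelopes and resolvents*, Israel J. Math. 39 (1981), 189–209.

[EJ] E. E. Enochs and O. M. G. Jenda, *Relative Homological Algebra*, de Gruyter, 2000.

[EJX] E. E. Enochs, O. M. G. Jenda and J. Xu, *Foxby duality and Gorenstein injective and projective modules*, Trans. Amer. Math. Soc. 348 (1996), 3223–3234.

[ET] M. A. Esmkhani and M. Tousi, *Gorenstein homological dimensions and Auslander categories*, J. Algebra 308 (2007), 321–329; arXiv:math/0511612.

[H] H. Holm, *Gorenstein homological dimensions*, J. Pure Appl. Algebra 189 (2004), 167–193.

[HLZ] Y. Hua, S.-J. Li and C. Zhang, *$\mathcal{PGF}=\mathcal{GP}$ for algebras finite over commutative Noetherian rings*, arXiv:2611.28900.

[IK] S. Iyengar and H. Krause, *Acyclicity versus total acyclicity for complexes over Noetherian rings*, Doc. Math. 11 (2006), 207–240.

[J] C. U. Jensen, *On the vanishing of $\varprojlim^{(i)}$*, J. Algebra 15 (1970), 151–166.

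[MS] D. Murfet and S. Salarian, *Totally acyclic complexes over Noetherian schemes*, Adv. Math. 226 (2011), 1096–1133.

[RG] M. Raynaud and L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971), 1–89.

[SS] J. Šaroch and J. Šťovíček, *Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules*, Selecta Math. 26 (2020).
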